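# Partitioning Cocomparability Graphs into Connected Pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern et al. showed that partitioning an interval graph into three-vertex paths takes $O(n\log n+m)$ time. They asked for the complexity of partitioning permutation graphs into stars. We extend their theorem to all cocomparability graphs, to connected pieces of any size $k$, and to maximum packings, and we lower the running time to $O(n+m)$. The algorithm also proves a min–max formula of Tutte–Berge type for every $k$. In contrast, we show that partitioning permutation graphs into stars is NP-complete when the star size is part of the input.

## 1 Introduction

We consider two ways of splitting a graph into parts of equal size. A *$k$-piece* is a set of $k$ vertices that induces a connected subgraph.

> **Piece Packing**
> *Input:* A graph $G$ and an integer $k\ge2$.
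> *Task:* Find a largest family of pairwise disjoint $k$-pieces.

> **Star Partition**
> *Input:* A graph $G$ and an integer $s\ge1$.
> *Question:* Can the vertices be partitioned into sets of size $s+1$, each containing a star $K_{1,s}$ as a subgraph?

The 3-pieces are exactly the vertex sets of three-vertex paths. Hence both problems generalize **$P_3$-Partition**, the case $s=2$ of Star Partition. The central theorem of van Bevern et al. [1] solves $P_3$-Partition on interval graphs. Table 1 compares their results with ours.

| Graph class | $P_3$-Partition in [1] | Piece Packing, every $k$ (here) |
|---|---|---|
| interval | $O(n\log n+m)$ | $O(n+m)$ |
| cographs | $O(n^3)$ | $O(n+m)$ |
| bipartite permutation | $O(n^2)$ | $O(n+m)$ |
| permutation | open | $O(n+m)$ |
| cocomparability | not considered | $O(n+m)$ |

*Table 1. Running times. The last class contains all the others.*

**Motivation.** Cocomparability graphs contain both interval graphs and permutation graphs, so they allow a common treatment of most of the tractable classes in [1]. Pieces of size two are edges, and for these the Tutte–Berge formula certifies optimality in every graph. For $k\ge3$, no such certificate exists in general graphs unless NP equals coNP. We show that cocomparability graphs have one for every $k$.

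**Related work.** $P_3$-Partition is NP-complete [8], even on chordal graphs [1]. For each fixed $k\ge3$, partitioning into $k$-pieces is NP-complete on planar bipartite graphs [7]. Partitioning into connected parts of nearly equal size is polynomial-time solvable on cographs [2].

Corneil, Dalton, and Habib [4] used lexicographic depth-first search (LexDFS) to transfer a greedy path cover algorithm from interval graphs to cocomparability graphs. In the same way, Mertzios, Nichterlein, and Niedermeier [12] obtained a linear-time maximum matching algorithm, which is the case $k=2$ of our result.

Our algorithm builds on these works. For $k=3$ on interval graphs, it distributes its load exactly as the token algorithm of [1] does. For $k=2$, it is the greedy algorithm of [12]. Our optimality proof adapts the backward decomposition into blocks that Coffman and Graham [3] introduced for two-processor scheduling.

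**Our contributions.** Let $\nu_k(G)$ be the maximum number of disjoint $k$-pieces in $G$. For $S\subseteq V(G)$, define
$$\beta_k(G,S)=|S|+\sum_{C}\left\lfloor |C|/k\right\rfloor ,$$
where $C$ ranges over the connected components of $G-S$. Each piece either meets $S$ or lies in one component. Thus, in every graph,
$$\nu_k(G)\le\beta_k(G,S).\tag{1}$$

Our main result (Theorem 1) is that every cocomparability graph has, for every $k$, a set $S$ attaining equality in (1). We compute this set and a maximum packing in $O(n+m)$ time, independently of $k$.

The first open question in [1] asks for the complexity of Star Partition on permutation graphs. By Theorem 1, the case $s=2$ takes linear time. We show that the general problem is NP-complete (Theorem 2). That reduction uses large stars, and we do not settle the case of fixed $s\ge3$.

**Preliminaries.** Graphs $G=(V,E)$ are finite and simple, with $n$ vertices and $m$ edges. They are given by adjacency lists, and membership in the stated graph class is assumed. A star has one *center* and $s$ *leaves*.

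**Article outline.** Section 2 presents the algorithm and the min–max formula for cocomparability graphs. Section 3 proves the hardness result for permutation graphs.

## 2 Cocomparability graphs

A graph is a *cocomparability graph* if its vertices can be partially ordered so that two vertices are adjacent exactly when they are incomparable. We use the following known result.

**Lemma 1** ([10, Theorem 2], using [5, 11]). *Given a cocomparability graph, one can compute in $O(n+m)$ time an ordering $v_1<\dots<v_n$ of its vertices with these properties.*

- **(O1)** *If $u<v<w$ and $uw\in E$, then $uv\in E$ or $vw\in E$.*
- **(O2)** *If $x<z<y$, $xy\in E$, and $zy\notin E$, then there is a vertex $d$ with $z<d<y$, $zd\in E$, and $xd\notin E$.*

This ordering is the reverse of a LexDFS cocomparability ordering, and (O2) is the four-point condition of LexDFS read backwards. For interval graphs, one can simply sort by right endpoints.

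Fix such an ordering. Write $u\prec v$ if $u<v$ and $uv\notin E$. By (O1), the relation $\prec$ is transitive. For vertex sets, $A\prec B$ means that $a\prec b$ for all $a\in A$ and $b\in B$.

**Overview of the algorithm.** Each vertex holds a list of at most $k$ vertices, initially just itself. The vertices take turns from left to right. A vertex whose list has $k$ entries outputs it. Any other vertex hands its entries to its later neighbors, filling their lists in order.

**Algorithm 1.**

1. Set $Q(v)\leftarrow(v)$ for every vertex $v$.
2. For $x=v_1,\dots,v_n$:
   - If $|Q(x)|=k$, output $Q(x)$.
   - Otherwise, go through the neighbors $y>x$ of $x$ in increasing order. For each, move the first $\min\{|Q(x)|,\,k-|Q(y)|\}$ entries of $Q(x)$ to the front of $Q(y)$, preserving their order. Entries left in $Q(x)$ at the end are *lost*.

A vertex is *full* if its list has $k$ entries. A full vertex stays full, and its list is output in its turn. A vertex that is not full when its turn begins is a *donor*, so a donor is never full. We say that $x$ *passes to* $y$ if it moves at least one entry to $Q(y)$. The following is immediate.

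**Observation 1.** *When $x$ passes to $y$, every neighbor $u$ of $x$ with $x<u<y$ is full.*

### 2.1 The output lists are pieces

A donor may split its list among several neighbors. The next lemma shows why this does not destroy connectivity.

**Lemma 2.** *Suppose that $x$ is about to pass to $y$ and that an earlier donor has already passed to $y$. Then $y$ is adjacent to every entry of $Q(x)$.*

*Proof.* Let $v<x$ be a donor that passed to $y$. Let $U$ be the set of vertices $u$ with $v<u<y$ that are not full at the end of the turn of $v$. By Observation 1, no vertex of $U$ is adjacent to $v$. Since $vy\in E$, property (O1) shows that all vertices of $U$ are adjacent to $y$.

We claim that $Q(u)=(u)$ for each $u\in U$ at the end of the turn of $v$. The vertex $v$ did not pass to $u$, since they are nonadjacent. Suppose that some $q<v$ passed to $u$. Then $qu\in E$ and $vu\notin E$, so $qv\in E$ by (O1). By Observation 1, $v$ was full when $q$ passed to $u$. This is impossible because $v$ is a donor, and the claim follows.

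Every donor between $v$ and $y$ belongs to $U$. Hence, after the turn of $v$, the lists of vertices in $U$ receive entries only from other lists of vertices in $U$. By the claim, they only ever contain vertices of $U$. In particular, this holds for $Q(x)$. ∎

**Lemma 3.** *The lists output by Algorithm 1 are pairwise disjoint $k$-pieces.*

*Proof.* Entries are moved and never copied, so the lists are disjoint. We show that every nonempty list $Q(v)$ ends with $v$, and that each of its other entries is adjacent to a later entry. This implies that the list induces a connected subgraph.

The property holds initially. Consider a step in which $x$ passes to $y$. What remains of $Q(x)$ is a suffix and retains the property. For $Q(y)$, there are two cases.

If all remaining entries of $Q(x)$ are moved, then the last of them is $x$, which is adjacent to $y$. Each of the others keeps its later neighbor.

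Otherwise, $k-|Q(y)|<|Q(x)|\le k-1$ before the step, and so $|Q(y)|\ge2$. Thus an earlier donor has passed to $y$. By Lemma 2, all moved entries are adjacent to $y$. ∎

### 2.2 The packing is maximum

We now extract a set $S$ attaining equality in (1) from a run of the algorithm.

A donor *overflows* a position $t\in\{1,\dots,n+1\}$ if it loses an entry or passes to some $v_j$ with $j>t$. Start at position $n+1$. Repeatedly go to the largest smaller position whose vertex overflows the current position, and stop when there is none. Let
$$p_1<\dots<p_r<p_{r+1}=n+1$$
be the positions visited, and put $p_0=0$. Define $z_i=v_{p_i}$ for $1\le i\le r$. Partition $V$ into the *segments*
$$I_i=\{v_j: p_{i-1}<j\le \min\{p_i,n\}\},\qquad 1\le i\le r+1.$$
The last segment may be empty. The choice of positions gives two properties.

- **(A)** Every donor other than $z_1,\dots,z_r$ passes all its entries to vertices in its own segment.
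- **(B)** For $i\le r$, all neighbors of $z_i$ in $I_{i+1}$ are full at the end of its turn. Moreover, $z_i$ passes at most $k-2$ entries to $I_{i+1}$.

Property (A) holds because each $p_i$ was chosen as large as possible and the search stopped at $p_1$. For (B), note that $z_i$ begins its turn with at most $k-1$ entries and still has one after serving its neighbors in $I_{i+1}$.

Let $S_1=\emptyset$. For $1\le i\le r$, let $S_{i+1}$ consist of the vertices of $I_{i+1}$ that are full at the end of the turn of $z_i$. Put
$$S=S_1\cup\dots\cup S_{r+1},\qquad B_i=I_i\setminus S_i.$$
Since donors are never full, every donor of $I_i$ belongs to $B_i$. In particular, $z_i\in B_i$ for $i\le r$.

**Lemma 4.** *For all $h<i$, we have $B_h\prec B_i$.*

*Proof.* The sets $B_1,\dots,B_r$ are nonempty and $\prec$ is transitive. It therefore suffices to prove $B_i\prec B_{i+1}$, which we do by induction on $i\le r$.

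By (B), $z_i$ has no neighbor in $B_{i+1}$. Suppose that some $x\in B_i\setminus\{z_i\}$ is adjacent to some $y\in B_{i+1}$. Apply (O2) to $x<z_i<y$. This yields a neighbor $d\in I_{i+1}$ of $z_i$ with $x\prec d$.

By (B), $d$ is full at the end of the turn of $z_i$, so it has received $k-1$ entries by then. By (A), these came from $z_1,\dots,z_i$. By (B), at most $k-2$ of them came from $z_i$. Thus some $z_h$ with $h<i$ passed to $d$, and so $z_hd\in E$. However, the induction hypothesis gives $z_h\prec x$. Together with $x\prec d$, this implies $z_h\prec d$, a contradiction. ∎

**Lemma 5.** *Algorithm 1 outputs at least $\beta_k(G,S)$ lists.*

*Proof.* Fix a set $B_i$. Its lists receive no entries from outside $B_i$. Indeed, the vertices of $S_i$ are not donors. By (A), the only donors outside $I_i$ that could pass to $B_i$ are the $z_h$ with $h<i$, and these have no neighbor in $B_i$ by Lemma 4.

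Every donor in $B_i$ other than $z_i$ passes all its entries to $B_i$. This follows from (A), because $S_i$ is full before any vertex of $I_i$ takes its turn.

Suppose that $i\le r$. When the turn of $z_i$ begins, the $|B_i|$ original entries are therefore distributed among the full lists of $B_i$ and the list $Q(z_i)$. The latter has fewer than $k$ entries. If $i=r+1$, all entries end up in full lists. In both cases, exactly $\lfloor|B_i|/k\rfloor$ vertices of $B_i$ become full.

All vertices of $S$ are full as well, so the algorithm outputs
$$|S|+\sum_{i=1}^{r+1}\lfloor|B_i|/k\rfloor$$
lists. By Lemma 4, each $B_i$ is a union of components of $G-S$. Since $\lfloor a+b\rfloor\ge\lfloor a\rfloor+\lfloor b\rfloor$, this number is at least $\beta_k(G,S)$. ∎

We can now prove the main result.

**Theorem 1.** *For every cocomparability graph $G$ and every integer $k\ge2$,*
$$\nu_k(G)=\min_{S\subseteq V}\Bigl(|S|+\sum_{C\text{ component of }G-S}\lfloor|C|/k\rfloor\Bigr).$$
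*A maximum packing of $k$-pieces and a minimizing set $S$ can be computed in $O(n+m)$ time, also when $k$ is part of the input.*

*Proof.* Let $f$ be the number of output lists, and let $S$ be the set constructed above. Lemma 3, inequality (1), and Lemma 5 give
$$f\le\nu_k(G)\le\beta_k(G,S)\le f.$$
This proves the formula and the optimality of both the packing and $S$.

Computing the ordering and sorting all adjacency lists by it take $O(n+m)$ time. Store each $Q(v)$ as a linked list together with its length and a pointer to its last entry. Moving an entire list then takes constant time. Moving a proper prefix takes time proportional to its length, and it makes the recipient full. Entries of a full list never move again, so all moves of proper prefixes together take $O(n)$ time. Thus Algorithm 1 runs in $O(n+m)$ time.

During the run, record for each donor the position of its last recipient, or $\infty$ if it loses an entry. Also record in whose turn each vertex becomes full. One backward scan then finds $p_r,\dots,p_1$, and a second scan finds $S$. ∎

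### 2.3 Consequences

Theorem 1 gives an analog of Tutte's perfect matching theorem.

**Corollary 1.** *A cocomparability graph $G$ has a partition into $k$-pieces if and only if every $S\subseteq V$ satisfies*
$$\sum_{C\text{ component of }G-S}(|C|\bmod k)\le(k-1)|S|.$$
*In $O(n+m)$ time, one can find either such a partition or a set $S$ violating the inequality. In particular, $P_3$-Partition is solvable in linear time on cocomparability graphs.*

*Proof.* We have $n-k\beta_k(G,S)=\sum_C(|C|\bmod k)-(k-1)|S|$. By Theorem 1, the maximum of this expression over all $S$ equals $n-k\nu_k(G)$. This is the number of vertices missed by a maximum packing. ∎

The criterion does not extend to chordal graphs, or even to split graphs. Consider a triangle with a pendant vertex attached to each corner. Every 3-piece uses at least two corners, so $\nu_3=1$. Yet $\beta_3(G,S)\ge2$ for all $S$, since deleting one vertex leaves a component with at least four vertices.

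Since $k$ may be arbitrarily large, we can also prescribe the number of parts.

**Corollary 2.** *Given a connected cocomparability graph and an integer $1\le q\le n$, one can find in $O((n+m)\log n)$ time a partition into $q$ connected parts whose smallest part is as large as possible.*

*Proof.* A connected set contains connected subsets of every smaller size. Conversely, in a connected graph, any $q$ disjoint pieces can be grown into a partition into $q$ connected parts by breadth-first search. Hence the optimum is the largest $k$ with $\nu_k(G)\ge q$, where $\nu_1(G)=n$. Binary search and Theorem 1 find it. ∎

## 3 Permutation graphs

A *permutation graph* is the intersection graph of straight segments that join two parallel lines and have distinct endpoints. Every permutation graph is a cocomparability graph. We show that the tractability of pieces does not carry over to stars.

**Theorem 2.** *Star Partition is NP-complete on permutation graphs.*

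We reduce from a restricted satisfiability problem. A *nested formula* has variables $x_1,\dots,x_N$, some *inequalities* of the form $x_j\ne x_{j+1}$, and clauses $C_1,\dots,C_M$. Each clause $C_t$ has the form
$$\neg x_{a_t}\vee x_{b_t}\qquad\text{or}\qquad\neg x_{a_t}\vee x_{b_t}\vee x_{b_t+1},$$
where $a_1<\dots<a_M$, $b_1<\dots<b_M$, and $a_t<b_t$ for all $t$.

**Lemma 6.** *Deciding whether a nested formula is satisfiable is NP-hard.*

*Proof.* The problem 3-SAT remains NP-hard when the formula comes with a crossing-free drawing of the following kind on a grid of polynomial size [9, 6]. The variables are disjoint horizontal segments on one line. Each clause is a horizontal segment above or below that line, joined to its variables by three vertical *legs*. The two outer legs are attached to its ends. A clause with fewer than three literals receives repeated legs.

Scale the drawing by four and add a margin. Let $w$ be the number of columns, and number the grid points row by row from the top. Thus $j+1$ lies to the right of $j$, and $j+w$ lies below $j$.

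For each clause, let $j+w$ be the point where its middle leg meets its segment. We replace its drawing by three disjoint grid paths, called *wires*, that lead from its variables to $j$, $j+w$, and $j+w+1$.

- If the clause is below the variables, the middle wire stops at $j$. The left and right wires follow the clause segment to $j+w$ and $j+w+1$, respectively.
- If the clause is above the variables, the middle and right wires end at $j+w$ and $j+w+1$, respectively. The left wire rises one extra row and then runs right to $j$.

Introduce a variable $y_j$ for each grid point $j$, and impose these constraints.

- Horizontally adjacent points on a variable segment or on a wire have equal values.
- For the first step of a wire, from $p$ to $p'$, require $y_{p'}\to y_p$ or $y_{p'}\to\neg y_p$, according to the sign of its literal.
- For each further vertical step from $p$ to $p'$, require $y_{p'}\to y_p$.
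- For each clause, with $j$ as above, require $y_j\vee y_{j+w}\vee y_{j+w+1}$.

The end of a wire can be true only if its literal is true, and all points of a wire after the first can be given the value of that literal. Hence these constraints are satisfiable exactly when the original formula is.

Apart from equalities, each constraint is a clause on $y_j,y_{j+w}$ or on $y_j,y_{j+w},y_{j+w+1}$ for some $j$. There is at most one such clause for each $j$. In the second case, no equality joins $y_{j+w}$ and $y_{j+w+1}$.

Now replace each $y_j$, in order, by a *run* of consecutive new variables joined by inequalities. If the equality $y_{j-1}=y_j$ is present, the run has two variables, representing $\neg y_j,y_j$. We express the equality by an inequality between this run and the previous one. Otherwise, the run has three variables, representing $y_j,\neg y_j,y_j$.

Both signs occur in every run, and every run ends with the positive sign. Thus the clause belonging to $j$ can be written in the required form, with $a_t$ in run $j$ and $b_t$ in run $j+w$. For a three-literal clause, $b_t$ is the last index of its run, and $x_{b_t+1}$ represents $y_{j+w+1}$. Sorting the clauses by $j$ gives a nested formula. ∎

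We will describe our graph by points and by red or blue intervals on a line. Two copies of an interval with different colors are *twins*. Apart from twins, all endpoints and points are distinct. Two intervals are adjacent if one contains the other, or if they intersect and have different colors. A point is adjacent exactly to the intervals containing it.

**Observation 2.** *These rules define a permutation graph.*

*Proof.* Represent a red interval $[l,r]$ by the segment from $l$ on the upper line to $r$ on the lower line. Represent a blue one by the segment from $r$ on the upper line to $l$ on the lower line. Represent a point by a vertical segment. Segments of equal color cross exactly when their intervals are nested. Segments of different colors cross exactly when their intervals intersect. A vertical segment crosses exactly the segments of the intervals containing its point. ∎

A *cluster* is a set of points with no interval endpoint between any two of them. Every interval therefore contains a cluster entirely or misses it.

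**Construction 1.** Given a nested formula, create the following objects (see Figure 1).

*Switches.* Place disjoint intervals $L_1,\dots,L_N,R_N,\dots,R_1$ from left to right. Each is a pair of twins, called a *switch*, and contains a cluster of its own. The parts of a switch to the left and right of its cluster are its *flanks*. The spaces between and beside the switches are *gaps*.

*Links.* A *link* is a pair of twins running from the right flank of one switch to the left flank of another. Add a *long link* from $L_j$ to $R_j$ for every $j$. Add a link from $R_{j+1}$ to $R_j$ for every inequality $x_j\ne x_{j+1}$.

*Clauses.* A *port* of a switch is a pair of twins with one end in a flank and the other end in the adjoining gap. For each clause $C_t$, write $a=a_t$ and $b=b_t$, and add the following.

1. Add a port on the right of $L_a$ and a port on the left of $R_b$. If $C_t$ has three literals, also add a port on the right of $R_{b+1}$, overlapping the port of $R_b$.
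2. Add a red interval $h_t$, the *tester*. It starts in the gap after $L_a$, inside the port there. It ends in the gap before $R_b$, inside the one or two ports there. It has its own cluster in the gap after $L_a$, to the right of the port.
3. Add a red interval $g_t$, the *collector*. It starts in the gap before $L_a$, to the right of any tester cluster in that gap, and has its own cluster in that gap. It ends in the left flank of $R_b$, to the right of the port.

*Sizes.* Let $T$ be the number of intervals, counting twins separately, and put $s=T+1$. The cluster of a switch with a total of $d$ links and ports has $s-1-d$ points. The cluster of $h_t$ has $s-1$ points. The cluster of $g_t$ has $s-|C_t|+1$ points, where $|C_t|$ is the number of literals.

```
                   L_a                    R_{b+1}                  R_b
switches        [---o---]                [---o---]            [-----o---]
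ports                 [-----]                  [----------]
                                                      [---------]
tester                    [----o---...------------------]
collector  [-o---------------------...----------------------------]
```

*Figure 1. The intervals for a three-literal clause. Each `o` is a cluster. Links are omitted.*

The construction takes polynomial time and has the following properties.

- **(P1)** Each twin of a switch is adjacent to exactly one vertex of each link and port of that switch, namely the one of the other color.
- **(P2)** The tester $h_t$ is adjacent to the blue vertex, but not the red vertex, of each port of $C_t$. The collector $g_t$ is adjacent to both.
- **(P3)** The tester $h_t$ misses the cluster of $g_t$. Both intervals miss the ports, tester clusters, and collector clusters of all clauses $C_{t'}$ with $t'<t$.
- **(P4)** The only links or ports that contain a cluster are long links.

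For (P1) and (P2), note that a link or port overlaps its switch without containment. A port also overlaps its tester without containment, and it lies inside its collector. Property (P3) uses that the sequences $a_t$ and $b_t$ are strictly increasing.

*Proof of Theorem 2.* Membership in NP is clear. By Lemma 6 and Observation 2, it suffices to show that the graph of Construction 1 has a star partition exactly when the nested formula is satisfiable.

Suppose first that the formula has a satisfying assignment. If $x_j$ is true, choose the blue twin of $R_j$ and the red twin of $L_j$ as centers. If it is false, choose the other two twins. Each such center takes as leaves its cluster, its twin, and the vertex of the other color from each of its links and ports. These are $s$ leaves.

The centers at the two ends of a link have different colors, so each link vertex is used exactly once. In each port, a *spare* vertex remains. It has the color of the center of its switch, so it is blue exactly when the corresponding literal is true. Let each tester take its cluster and one blue spare vertex of its clause. Let the collector take its own cluster and the other spare vertices of the clause. By (P2), this completes a star partition.

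Conversely, suppose that a star partition exists. Let $q=2N+2M$ be the number of clusters. Summing over all clusters $K$ gives
$$\sum_K(s-|K|)=2N+2\cdot\#\text{links}+2\cdot\#\text{ports}=T-q<s.\tag{2}$$
The graph therefore has $q(s+1)$ vertices, and the partition has $q$ centers. Points have degree at most $T<s$, so all centers are intervals.

By (2), any $i$ clusters together contain more than $(i-1)s$ points. Thus at least $i$ centers contain one of these clusters. Hall's theorem yields a bijection between clusters and centers in which each center contains its cluster. We say that the center *owns* that cluster.

**Claim.** *Every tester and collector owns its own cluster. The cluster of each switch is owned by one of its twins. The leaves of that twin are exactly the cluster, the other twin, and the vertex of the other color from each link and port of the switch.*

*Proof of the claim.* We proceed in steps $j=1,\dots,N$. Step $j$ treats $L_j$, $R_j$, and the clause with $a_t=j$, if there is one. Call a vertex *spent* once it is known to be the owner of a treated cluster or a leaf of the center of a treated switch. A spent vertex can neither own another cluster nor be a leaf of another star.

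Before step $j$, all testers and collectors with $a_t<j$ are spent. So are both vertices of the long link from $L_i$ to $R_i$ for each $i<j$, since two disjoint stars each contain one of them.

If $a_t=j$, then $g_t$ is the only unspent interval containing its cluster. Hence $g_t$ owns that cluster and is now spent.

Next consider $L_j$ or $R_j$. Apart from its own twins, links, and ports, every interval meeting this switch is spent. For $R_j$, this uses the fact that a tester or collector meeting it satisfies $a_t<b_t\le j$. The links and ports of the switch miss its cluster, so one of the twins owns the cluster. By (P1), the possible leaves of that twin are the $s$ vertices listed in the claim. It must take all of them.

Both vertices of the long link from $L_j$ to $R_j$ are now spent. If $a_t=j$, then $h_t$ is the only unspent interval containing its cluster, so it owns that cluster. This completes step $j$ and proves the claim. ◇

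Set $x_j$ to true exactly when the center at $R_j$ is blue. The stars at the two ends of a link take different vertices from it, so their centers have different colors. Hence all inequalities hold, and the center at $L_j$ is blue exactly when $x_j$ is false. As before, each port has one spare vertex, which is blue exactly when the corresponding literal is true.

The remaining stars are centered at the testers and collectors. Their leaves are the tester and collector clusters and the spare vertices. We show for $t=M,\dots,1$ that the leaves of $h_t$ and $g_t$ are exactly their two clusters and the $|C_t|$ spare vertices of $C_t$. Those belonging to later clauses are already used, and those belonging to earlier clauses are nonadjacent by (P3). This leaves
$$(s-1)+(s-|C_t|+1)+|C_t|=2s$$
possible leaves, so all of them are used.

Finally, $h_t$ misses the cluster of $g_t$, and its own cluster has only $s-1$ points. It therefore takes a spare vertex of $C_t$, which is blue by (P2). Thus every clause is satisfied. ∎

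## 4 Conclusion

On cocomparability graphs, packing connected pieces of any given size takes linear time and has an exact min–max formula. For stars, permutation graphs are tractable when $s=2$ and NP-complete when $s$ is part of the input.

Two questions remain. Is Star Partition polynomial-time solvable on permutation graphs, or even on cocomparability graphs, for every fixed $s\ge3$? Does the formula of Theorem 1 hold for all graphs without an asteroidal triple? The counterexample in Section 2.3 contains such a triple.

## References

[1] R. van Bevern, R. Bredereck, L. Bulteau, J. Chen, V. Froese, R. Niedermeier, and G. J. Woeginger. Partitioning perfect graphs into stars. *J. Graph Theory* 85(2):297–335, 2017. arXiv:1402.2589.

[2] V. Blažej, D. Knop, J. Pokorný, and Š. Schierreich. Equitable connected partition and structural parameters revisited: N-fold beats Lenstra. In *Proc. MFCS*, 2024. arXiv:2404.18968.

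[3] E. G. Coffman, Jr. and R. L. Graham. Optimal scheduling for two-processor systems. *Acta Informatica* 1:200–213, 1972.

[4] D. G. Corneil, B. Dalton, and M. Habib. LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs. *SIAM J. Comput.* 42(3):792–807, 2013.

[5] D. G. Corneil and R. M. Krueger. A unified view of graph searching. *SIAM J. Discrete Math.* 22(4):1259–1276, 2008.

[6] M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. *Int. J. Comput. Geom. Appl.* 22(3):187–205, 2012.

[7] M. E. Dyer and A. M. Frieze. On the complexity of partitioning graphs into connected subgraphs. *Discrete Appl. Math.* 10:139–153, 1985.

[8] D. G. Kirkpatrick and P. Hell. On the complexity of general graph factor problems. *SIAM J. Comput.* 12(3):601–609, 1983.

[9] D. E. Knuth and A. Raghunathan. The problem of compatible representatives. *SIAM J. Discrete Math.* 5(3):422–427, 1992.

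[10] E. Köhler and L. Mouatadid. Linear time LexDFS on cocomparability graphs. In *Proc. SWAT*, 2014. arXiv:1404.5996.

[11] R. M. McConnell and J. P. Spinrad. Modular decomposition and transitive orientation. *Discrete Math.* 201:189–241, 1999.

[12] G. B. Mertzios, A. Nichterlein, and R. Niedermeier. A linear-time algorithm for maximum-cardinality matching on cocomparability graphs. *SIAM J. Discrete Math.* 32(4):2820–2835, 2018. arXiv:1703.05598.
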